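\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\eqdef{\mathrel{\overset{\mathrm{def}}{=}}}
\newcommand\nat{\mathbb{N}}
\newcommand\Pfin{\mathbb{P}_{\mathrm{fin}}}
\newcommand\diff{\smallsetminus}
\newcommand\upc{{\uparrow}}
\newcommand\dc{{\downarrow}}
\newcommand\interior[1]{\mathrm{int}(#1)}

\begin{document}

\title{Products and Projective Limits of Arbitrary Borel Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent We settle the question whether a product of Borel
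  probability measures extends to a Borel measure on the topological
  product.  It always does when the factors are compact Hausdorff, or
  more generally $G_\delta$ subspaces of locally compact sober spaces.
  It may fail for two regular $\{0,1\}$-valued measures on completely
  regular Hausdorff spaces.  We also prove that Hausdorff continuous
  images of compact Radon spaces are Radon, and we give a
  Daniell-Kolmogorov theorem for the full Borel $\sigma$-algebra.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\mu$ and $\nu$ be Borel probability measures on two topological
spaces $X$ and $Y$.  Their product $\mu \otimes \nu$ is defined on the
$\sigma$-algebra generated by the Borel rectangles, which in general
misses some open subsets of $X \times Y$.  Can one extend
$\mu \otimes \nu$ to all the Borel subsets of $X \times Y$?  The same
question arises for infinite products, and for the measures that the
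Daniell-Kolmogorov theorem produces.

The answer is yes for $\tau$-smooth measures, namely for those whose
restriction to the open sets is a continuous valuation; see
\cite{Ressel}, \cite[\S417]{Fremlin} and \cite{FPR}.  For two factors,
the method of Johnson \cite{Johnson66,Johnson82} is to integrate the
measures of cross-sections.  This works if one of the measures is
$\tau$-smooth, or if one of the spaces is first-countable, or just
sequential.  The general question is recorded as open in
\cite[Section~7.6]{Bogachev}, even for purely atomic measures on
compact Hausdorff spaces.

Our starting point is Goubault-Larrecq's study of products and
projective limits of continuous valuations \cite{JGL:kolmogorov}.
Valuations are defined on all open sets from the outset, so that they
seem to bypass the difficulty.  However, we shall see that compatible
continuous valuations, even on locally compact metric spaces, may have
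a limit as a Borel measure and none as a continuous valuation
(Example~\ref{ex:diag}).  Measures that are not $\tau$-smooth are
therefore forced on us.

Our main contribution is a solution to the product problem, in two
halves.  The positive half (Corollary~\ref{corl:prod}) is that the
product of \emph{any} family of Borel probability measures on compact
Hausdorff spaces extends to a Borel measure.  No regularity is
required of the measures.  The spaces may more generally be $G_\delta$
subspaces of locally compact sober spaces, as in the last section of
\cite{JGL:kolmogorov}, and one factor may be completely arbitrary.
The negative half (Corollary~\ref{corl:counter}) is that two arbitrary
factors are too many.  We build two $\{0,1\}$-valued Borel measures on
zero-dimensional Hausdorff spaces, inner regular with respect to
closed sets, that are not the marginals of any Borel measure on the
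product.

The proof of the positive half has two by-products.  First, Borel
measures lift along surjective proper maps.  It follows that every
Hausdorff continuous image of a compact Radon space is Radon
(Corollary~\ref{corl:radon}), which answers another question listed as
open in \cite[\S434]{Fremlin} and \cite[Section~7.14]{Bogachev}.
Second, compatible Borel measures on the finite subproducts of a
product of arbitrary spaces have a Borel limit as soon as they have
one on each countable subproduct (Theorem~\ref{thm:DK}).  All our
results are theorems of ZFC.

\paragraph{Outline.}  Section~\ref{sec:prelim} fixes the notation and
states the product problem as Problem~\ref{pb:prod}.
Section~\ref{sec:DK} contains the Daniell-Kolmogorov theorem, which
takes care of the passage from countable to uncountable products.

The remaining idea is to multiply random compact sets instead of
random points, and to come back to points afterwards.  The way back is
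a selection theorem, proved in Section~\ref{sec:selection} and applied
to Radon spaces in Section~\ref{sec:radon}.  In
Section~\ref{sec:thick}, we thicken a random point into an
infinitesimal random compact set with a countable base of
neighborhoods.  In their non-Hausdorff upper Vietoris topology, such
sets form a first-countable space, so that iterated integration
becomes available again.  We carry it out in Section~\ref{sec:prod}.
The counterexample is given in Section~\ref{sec:counter}, which can be
read independently.

\section{Preliminaries}
\label{sec:prelim}

We follow \cite{JGL-topology} for topology and \cite{Bogachev} for
measure theory.

No separation axiom is assumed unless we say so.  In particular, a
compact set need not be closed, or even Borel.  We shall use
Tychonoff's theorem, and \emph{Wallace's lemma}: an open subset of a
finite product that contains a product $K_1 \times \cdots \times K_n$
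of compact sets also contains $V_1 \times \cdots \times V_n$ for some
open sets $V_j \supseteq K_j$.  Both hold in arbitrary spaces.

The symbols $\upc$ and $\dc$ denote upward and downward closure for
the specialization preordering, and \emph{saturated} means
upwards-closed.  In a \emph{locally compact} space, each point has a
base of compact saturated neighborhoods.  All we need to know of sober
spaces is that they are well-filtered.  Thus, in a sober space, the
intersection of a decreasing sequence of compact saturated sets $Q_n$
is compact, and each of its open neighborhoods contains some $Q_n$.

The $G_\delta$ subspaces of locally compact sober spaces are called
\emph{LCS-complete} \cite{dBGLJL}.  They include the locally compact
Hausdorff spaces, the \v{C}ech-complete Tychonoff spaces, the complete
metric spaces, and the continuous dcpos with their Scott topology.

By a \emph{measure}, we always mean a countably additive probability
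measure.  A \emph{Borel measure} is a measure on the $\sigma$-algebra
generated by the open sets.  It is \emph{$\tau$-smooth} if it maps
directed unions of open sets to suprema.  The image of $\mu$ by a
measurable map $f$ is written $f[\mu]$.  A \emph{content} is a
finitely additive map from an algebra of sets to $[0,1]$.  A content
of total mass $1$ extends to a measure if it tends to $0$ along every
decreasing sequence of sets with empty intersection.  Two measures
that agree on a family closed under binary intersections agree on the
$\sigma$-algebra that it generates.

Given spaces $X_i$, $i \in I$, and $J \subseteq J' \subseteq I$, we
let $X_J \eqdef \prod_{i \in J} X_i$, with projections
$p_J \colon X_I \to X_J$ and $p_{JJ'} \colon X_{J'} \to X_J$.  The set
of finite subsets of $I$ is $\Pfin (I)$, and finite sets count as
countable.  A \emph{rectangle} is a product $\prod_{i \in I} B_i$ of
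Borel sets where $B_i = X_i$ for all but finitely many $i$.  It is a
\emph{closed rectangle} if every $B_i$ is closed.  The closed
rectangles generate the product $\sigma$-algebra.

Grouping basic open sets according to the coordinates they constrain,
we obtain the following (compare \cite[Lemma~3.1]{JGL:kolmogorov}).
\begin{fact}
  \label{fact:cyl}
  If $M \subseteq I$ is countable, then every open subset of $X_M$ is
  a countable union of sets $p_{JM}^{-1} (U)$, with $J \in \Pfin (M)$
  and $U$ open in $X_J$.  \qed
\end{fact}

\begin{problem}[Products of Borel measures]
  \label{pb:prod}
  Let $\mu_i$ be a Borel measure on $X_i$, for each $i \in I$.  Is
  there a Borel measure $\mu$ on $X_I$ such that
  $\mu (\prod_{i \in I} B_i) = \prod_{i \in I} \mu_i (B_i)$ for every
  rectangle?
\end{problem}
We call such a $\mu$ a \emph{Borel product} of the measures $\mu_i$.
It suffices to check the equation on closed rectangles.  Uniqueness is
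not to be expected: for two copies of Dieudonn\'e's measure on
$\omega_1$, one Borel product is carried by the diagonal, and the two
iterated integrals give two others.

\section{A Daniell-Kolmogorov theorem for Borel sets}
\label{sec:DK}

Borel measures $\mu_J$ on $X_J$, $J \in \Pfin (I)$, are
\emph{compatible} if $p_{JJ'} [\mu_{J'}] = \mu_J$ whenever
$J \subseteq J'$.  For $M \subseteq I$, a \emph{Borel limit} of that
family on $X_M$ is a Borel measure whose image by $p_{JM}$ is $\mu_J$
for every $J \in \Pfin (M)$.

\begin{example}
  \label{ex:diag}
  Let $I \eqdef [0,1]$ and $X_t \eqdef [0,1] \diff \{t\}$.  For each
  countable $J \subseteq I$, let $\mu_J$ be the image of Lebesgue
  measure on $[0,1] \diff J$ by the diagonal map into $X_J$.  The
  measures $\mu_J$ with $J$ finite are compatible, and they are
  $\tau$-smooth since $X_J$ is second-countable.  Let $U_J$ be the
  open set of those points of $X_I$ whose coordinates in $J$ are not
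  all equal.  No point of $X_I$ is constant, so the sets $U_J$,
  $J \in \Pfin (I)$, form a directed open cover of $X_I$.  A limit
  must give mass $0$ to each $U_J$ and mass $1$ to $X_I$.  Hence it
  cannot be $\tau$-smooth, and no continuous valuation on $X_I$ has
  the given marginals.
\end{example}

\begin{remark}
  This shows that Theorem~5.3 of \cite{JGL:kolmogorov} does not hold
  as stated there.  Its proof treats a set of the form
  $\prod_{i \in I} (U_i \cap X_i)$ as open in a product of lifted
  spaces $X_{i\bot}$, which is not legitimate for infinite $I$.  We
  make no use of that theorem.
\end{remark}

A Borel limit does exist in Example~\ref{ex:diag}, by the next
theorem.  We shall pad countable tuples with the coordinates of a
fixed point, as in Corson's $\Sigma$-products \cite{Corson}.  For
Polish factors, the theorem can also be derived from \cite{Corson} and
Ma\v{r}\'{\i}k's extension theorem \cite{Marik}.

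\begin{theorem}[\`a la Daniell-Kolmogorov]
  \label{thm:DK}
  Let $X_i$, $i \in I$, be arbitrary topological spaces.  A compatible
  family of Borel measures $\mu_J$, $J \in \Pfin (I)$, has a Borel
  limit on $X_I$ if and only if it has a Borel limit on $X_M$ for
  every countable $M \subseteq I$.
\end{theorem}
\begin{proof}
  The only if direction is clear.  Conversely, let $\mu_M$ be a Borel
  limit on $X_M$, for each countable $M$.  Each $X_i$ carries a
  measure, hence is non-empty, and we fix $a \in X_I$.  Let
  $e_M \colon X_M \to X_I$ be the continuous map that fills in the
  missing coordinates with those of $a$.

  Call a family of countable subsets of $I$ \emph{large} if, for some
  map $h$ from $\Pfin (I)$ to the countable subsets of $I$, it
  contains every countable $M$ such that $h (J) \subseteq M$ for all
  $J \in \Pfin (M)$.  Large families are non-empty, since we can close
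  the empty set under $h$ in countably many steps.  Countable
  intersections of large families are large: take the pointwise union
  of the maps $h$.

  Call a Borel subset $W$ of $X_I$ \emph{stable} if
  $M \mapsto e_M [\mu_M] (W)$ is constant on some large family.  The
  constant is unique, and we write it $\mu (W)$.  The set $X_I$ is
  stable, the stable sets are closed under complements and countable
  disjoint unions, and $\mu$ is countably additive on them.

  We claim that every open set $W$ is stable.  For $J$ finite and
  $N \supseteq J$ countable, let $W_{J,N}$ be the union of the open
  subsets $U$ of $X_J$ with the following property: there are a finite
  set $H \subseteq I \diff N$ and an open neighborhood $V$ of
  $p_H (a)$ such that $p_J^{-1} (U) \cap p_H^{-1} (V) \subseteq W$.
  By the definition of the product topology, $e_M^{-1} (W)$ is the
  union of the sets $p_{JM}^{-1} (W_{J,M})$, $J \in \Pfin (M)$.  That
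  union is countable and directed, so
  \[
    e_M [\mu_M] (W) = \sup_{J \in \Pfin (M)} \mu_J (W_{J,M}).
  \]
  Let $r_J \eqdef \inf_N \mu_J (W_{J,N})$.  The sets $W_{J,N}$ shrink
  as $N$ grows.  Taking the union of a sequence of sets $N$ that
  approaches the infimum, we find a countable $N_J \supseteq J$ such
  that $\mu_J (W_{J,N}) = r_J$ for every countable $N \supseteq N_J$.
  Let $r \eqdef \sup_{J \in \Pfin (I)} r_J$, and pick a countable
  $M_0$ such that $r = \sup_{J \in \Pfin (M_0)} r_J$.  On the large
  family determined by $h (J) \eqdef N_J \cup M_0$, we have
  $e_M [\mu_M] (W) = \sup_{J \in \Pfin (M)} r_J = r$.  This proves the
  claim.

  By Dynkin's $\pi$-$\lambda$ theorem, all Borel sets are stable, so
  $\mu$ is a Borel measure.  Finally, let $J$ be finite and $B$ be
  Borel in $X_J$.  Then $e_M [\mu_M] (p_J^{-1} (B)) = \mu_J (B)$ for
  all countable $M \supseteq J$, and those $M$ form a large family.
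  Therefore $p_J [\mu] = \mu_J$.
\end{proof}

The condition on countable subproducts is not automatic \cite{SAJ}.
It is satisfied by continuous valuations on LCS-complete spaces, and
this gives the following substitute for
\cite[Theorem~5.3]{JGL:kolmogorov}.

\begin{corollary}
  \label{corl:val}
  Let $X_i$, $i \in I$, be LCS-complete, and let $\nu_J$,
  $J \in \Pfin (I)$, be compatible continuous valuations of total mass
  $1$ on the spaces $X_J$.  There is a Borel measure $\mu$ on $X_I$
  such that $\mu (p_J^{-1} (U)) = \nu_J (U)$ for every
  $J \in \Pfin (I)$ and every open subset $U$ of $X_J$.
\end{corollary}
\begin{proof}
  We use three known results.  Countable products of LCS-complete
  spaces are LCS-complete \cite{dBGLJL}.  A countable projective
  system of bounded continuous valuations on LCS-complete spaces has a
  limit, which is a continuous valuation
  \cite[Theorem~9.4]{JGL:kolmogorov}.  Continuous valuations on
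  LCS-complete spaces extend to the Borel sets
  \cite[Theorem~1.1]{dBGLJL}.  Hence the $\nu_J$ extend to compatible
  Borel measures with a Borel limit on every countable subproduct, and
  Theorem~\ref{thm:DK} applies.
\end{proof}

\section{Selections of random compact sets}
\label{sec:selection}

The following lemma is a form of the regular extension theorem of
Henry \cite{Henry} and Lembcke \cite{Lembcke}; see also \cite{BS}.  We
include a proof.  A \emph{lattice} of subsets of a set $R$ contains
$\emptyset$ and $R$, and is closed under binary unions and
intersections.

\begin{lemma}
  \label{lemma:reg}
  Let $\mathcal L$ be a lattice of subsets of $R$, $\mathcal A$ be the
  algebra it generates, and $m_0$ be a content of mass $1$ on
  $\mathcal A$.  There is a content $m$ of mass $1$ on $\mathcal A$
  such that:
  \begin{enumerate}
  \item $m (L) \geq m_0 (L)$ for every $L \in \mathcal L$;
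  \item $m (A) = \sup \{m (L) \mid L \in \mathcal L, L \subseteq A\}$
    for every $A \in \mathcal A$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Every element of $\mathcal A$ is a finite disjoint union of sets
  $L \diff L_0$ with $L, L_0 \in \mathcal L$, so a content is
  determined by its values on $\mathcal L$.  We order the contents of
  mass $1$ by comparing those values.  They form a compact subset of
  $[0,1]^{\mathcal A}$, in which the set of upper bounds of any
  element is closed.  Hence every chain has an upper bound, and there
  is a maximal $m$ above $m_0$.

  Fix $L_0 \in \mathcal L$.  Let $\mathcal D$ be the directed family
  of the elements of $\mathcal L$ that are disjoint from $L_0$, and
  $\alpha \eqdef \sup_{D \in \mathcal D} m (D)$.  We claim that
  $m (L_0) = 1 - \alpha$.  The formula
  $m_1 (A) \eqdef \sup_{D \in \mathcal D} m (A \cap D)$ defines a
  content of mass $\alpha$ that vanishes on $L_0$.  Then
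  $m_2 \eqdef m - m_1$ is a content of mass $1 - \alpha$ that vanishes
  on every element of $\mathcal D$.

  Consider a finite $\mathcal E \subseteq \mathcal L$ that contains
  $R$.  For each atom $b$ of the algebra generated by $\mathcal E$,
  let $L_b$ be the intersection of the elements of $\mathcal E$ that
  contain $b$.  If $m_2 (b) > 0$, then $L_b \notin \mathcal D$, and we
  pick $z_b \in L_b \cap L_0$.  The content
  $\sum_b m_2 (b) \delta_{z_b}$ gives mass $1 - \alpha$ both to $R$
  and to $L_0$.  It dominates $m_2$ on $\mathcal E$, because
  $b \subseteq L \in \mathcal E$ implies $z_b \in L$.  Let $m_3$ be a
  cluster point of those contents as $\mathcal E$ grows.  Then
  $m_3 (R) = m_3 (L_0) = 1 - \alpha$, and $m_3 \geq m_2$ on
  $\mathcal L$.  By maximality, $m = m_1 + m_3$, and the claim
  follows.

  We have shown that
  $\inf_{D \in \mathcal D} m (R \diff (L_0 \cup D)) = 0$.  Hence
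  $m (L \diff L_0) = \sup_{D \in \mathcal D} m (L \cap D)$ for every
  $L \in \mathcal L$.  Item~2 follows by taking finite disjoint
  unions.
\end{proof}

Distributions of selections of random sets are well understood on
Polish spaces \cite{Artstein}.  The next theorem assumes nothing of
the space, and the map $s$ is not required to be measurable.
Countable additivity will come from projecting along compact fibers,
an argument that goes back to Marczewski and Ryll-Nardzewski
\cite{MRN}.

\begin{theorem}[Selection]
  \label{thm:selection}
  Let $(\Omega, \Sigma, P)$ be a probability space, $Z$ be a
  topological space, and $\mathcal F$ be a lattice of closed subsets
  of $Z$.  For each $\omega \in \Omega$, let $K (\omega)$ be a compact
  subset of $Z$ and $s (\omega)$ be a point of $K (\omega)$.  Assume
  that
  \[
    \Diamond F \eqdef \{\omega \in \Omega \mid K (\omega) \cap F \neq
    \emptyset\}
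  \]
  is in $\Sigma$ for every $F \in \mathcal F$.  Then there is a
  measure $\mu$ on the $\sigma$-algebra generated by $\mathcal F$ such
  that
  \[
    P (s^{-1} (F)) \leq \mu (F) \leq P (\Diamond F)
  \]
  for every $F \in \mathcal F$ with $s^{-1} (F) \in \Sigma$.
\end{theorem}
\begin{proof}
  Let $R \eqdef \{(\omega, z) \mid z \in K (\omega)\}$, and let
  $\pi \colon R \to \Omega$ be the first projection.  The finite
  unions of sets $R \cap (E \times F)$, with $E \in \Sigma$ and
  $F \in \mathcal F$, form a lattice $\mathcal L$.  Let $\mathcal A$
  be the algebra it generates.  By the Hahn-Banach theorem, $P$
  extends to a content $P'$ on all subsets of $\Omega$.  We let
  $m_0 (A) \eqdef P' (\{\omega \mid (\omega, s (\omega)) \in A\})$,
  and we take $m$ as in Lemma~\ref{lemma:reg}.

  For $E \in \Sigma$, item~1 of that lemma gives
  $m (\pi^{-1} (E)) \geq P (E)$.  The same holds of $\Omega \diff E$,
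  so $m (\pi^{-1} (E)) = P (E)$.  Moreover,
  $\pi [R \cap (E \times F)] = E \cap \Diamond F$.  Hence, for every
  $L \in \mathcal L$,
  \begin{equation}
    \label{eq:proj}
    \pi [L] \in \Sigma \quad\text{and}\quad m (L) \leq P (\pi [L]).
  \end{equation}

  Let ${(A_n)}_{n \in \nat}$ be a decreasing sequence in $\mathcal A$
  with empty intersection, and let $\epsilon > 0$.  Pick
  $L_n \subseteq A_n$ in $\mathcal L$ with
  $m (A_n \diff L_n) \leq \epsilon / 2^{n+1}$, and let
  $L'_n \eqdef L_0 \cap \cdots \cap L_n$.  Then
  $m (A_n) \leq m (L'_n) + \epsilon$.  For each $\omega$, the sets
  $\{z \mid (\omega, z) \in L'_n\}$ are closed in the compact space
  $K (\omega)$ and decrease to the empty set, so one of them is empty.
  In other words, the sets $\pi [L'_n]$ decrease to the empty set.  By
  (\ref{eq:proj}), $m (L'_n)$ tends to $0$.  Since $\epsilon$ is
  arbitrary, so does $m (A_n)$.

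  Therefore $m$ extends to a measure.  Let $\mu$ be its image by the
  second projection, so that $\mu (F) = m (R \cap (\Omega \times F))$.
  The lower bound on $\mu (F)$ is by Lemma~\ref{lemma:reg}, item~1,
  and the upper bound is by (\ref{eq:proj}).
\end{proof}

\section{Proper maps and Radon spaces}
\label{sec:radon}

A continuous map $f \colon X \to Y$ is \emph{proper} if $\dc f [F]$ is
closed for every closed subset $F$ of $X$, and $f^{-1} (\upc y)$ is
compact for every $y \in Y$.  Between Hausdorff spaces, those are the
perfect maps, namely the closed continuous maps with compact fibers.

\begin{theorem}[Lifting]
  \label{thm:lift}
  Let $f \colon X \to Y$ be a surjective proper map.  Every Borel
  measure $\nu$ on $Y$ is equal to $f [\mu]$ for some Borel measure
  $\mu$ on $X$.
\end{theorem}
\begin{proof}
  We apply Theorem~\ref{thm:selection} to the probability space
  $(Y, \nu)$, to the lattice of all closed subsets of $X$, to
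  $K (y) \eqdef f^{-1} (\upc y)$, and to any right inverse $s$ of $f$.
  This is allowed since $\Diamond F = \dc f [F]$ is closed.  Let $C$
  be closed in $Y$, and $F \eqdef f^{-1} (C)$.  Both $s^{-1} (F)$ and
  $\Diamond F$ are equal to $C$, so $\mu (F) = \nu (C)$.  Hence
  $f [\mu]$ and $\nu$ agree on closed sets, and they are equal.
\end{proof}

A Hausdorff space is a \emph{Radon space} if all its Borel measures
are inner regular with respect to compact sets.

\begin{corollary}
  \label{corl:radon}
  Every Hausdorff image of a Radon space by a perfect map is a Radon
  space.  In particular, so is every Hausdorff continuous image of a
  compact Radon space.
\end{corollary}
\begin{proof}
  Write a given Borel measure $\nu$ on the image as $f [\mu]$.  For
  every Borel set $B$ and every $\epsilon > 0$, there is a compact set
  $Q \subseteq f^{-1} (B)$ with $\mu (Q) > \nu (B) - \epsilon$.  Then
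  $f [Q]$ is a compact subset of $B$, and $\nu (f [Q]) \geq \mu (Q)$.
\end{proof}

\section{Thickenings}
\label{sec:thick}

A sequence of compact subsets $K^k$ of a space \emph{converges} to a
compact set $K$ if every open neighborhood of $K$ contains $K^k$ for
all large enough $k$.  This is convergence in the upper Vietoris
topology.  A $[0,1]$-valued function $\varphi$ of $n$ compact sets is
\emph{sequentially upper semicontinuous}, or \emph{susc} for short, if
\[
  \limsup_k \varphi (K_1^k, \ldots, K_n^k) \leq \varphi (K_1, \ldots, K_n)
\]
whenever $K_j^k$ converges to $K_j$ for each $j$.  Constant sequences
converge, so $\varphi$ remains susc when some of its arguments are
fixed.  For a closed set $C$, the function with value $1$ if $K$ meets
$C$, and $0$ otherwise, is susc.

\begin{definition}
  \label{defn:thick}
  A \emph{thickening} of a Borel measure $\mu$ on $X$ is a probability
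  space $(\Omega, \Sigma, P)$, together with a compact subset
  $K (\omega)$ of $X$ and a point $s (\omega) \in K (\omega)$ for each
  $\omega \in \Omega$, such that:
  \begin{enumerate}
  \item $s$ is measurable and $s [P] = \mu$;
  \item $\omega \mapsto \varphi (K (\omega))$ is measurable for every
    susc function $\varphi$;
  \item $P (\{\omega \mid K (\omega) \cap C \neq \emptyset\}) = \mu (C)$
    for every closed subset $C$ of $X$.
  \end{enumerate}
\end{definition}

Items~1 and~3 say that $K (\omega)$ is infinitesimal: a given closed
set almost surely meets $K (\omega)$ only if it contains $s (\omega)$.
In the classical case, points are already enough.

\begin{lemma}
  \label{lemma:seq}
  Every Borel measure $\mu$ on a sequential space $X$ has a
  thickening.
\end{lemma}
\begin{proof}
  Take $(X, \mu)$ itself, with $s (x) \eqdef x$ and
  $K (x) \eqdef \{x\}$.  If $\varphi$ is susc, then the sets
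  $\{x \mid \varphi (\{x\}) \geq r\}$ are sequentially closed, hence
  closed.
\end{proof}

A compact set $K$ has \emph{countable character} if it has open
neighborhoods $V_0 \supseteq V_1 \supseteq \cdots$ such that every
open neighborhood of $K$ contains some $V_n$.  The following adapts a
notion of Arhangel'ski\u{\i}'s (see \cite{Engelking}) to non-Hausdorff
spaces.

\begin{definition}
  \label{defn:pct}
  A space $X$ is of \emph{pointwise countable type} if, for every
  $G_\delta$ subset $G$ of $X$ and every $x \in G$, there is a compact
  set $K$ of countable character in $X$ such that
  $x \in K \subseteq G$.
\end{definition}

\begin{lemma}
  \label{lemma:pct}
  Every LCS-complete space is of pointwise countable type.
\end{lemma}
\begin{proof}
  Let $X$ be a $G_\delta$ subspace of a locally compact sober space
  $Y$, let $G$ be $G_\delta$ in $X$, and let $x \in G$.  Then
  $G = \bigcap_n U_n$ for some open subsets $U_n$ of $Y$.  We choose
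  compact saturated neighborhoods $Q_n$ of $x$ in $Y$ such that
  $Q_0 \subseteq U_0$ and
  $Q_{n+1} \subseteq \interior {Q_n} \cap U_{n+1}$.  The set
  $K \eqdef \bigcap_n Q_n$ satisfies $x \in K \subseteq G$.  By
  well-filteredness, it is compact, and the sets $\interior {Q_n}$
  form a base of its neighborhoods in $Y$.  Their traces on $X$ form a
  base of its neighborhoods in $X$.
\end{proof}

\begin{proposition}
  \label{prop:thick}
  Every Borel measure $\mu$ on a space $X$ of pointwise countable type
  has a thickening.
\end{proposition}
\begin{proof}
  Let $\Omega$ be the set of pairs $(x, K)$ where $K$ is a compact set
  of countable character and $x \in K$.  The point and the compact set
  attached to such a pair are its two components.

  Say that $E \subseteq \Omega$ has \emph{germ} $B \subseteq X$ if
  every $x \in X$ belongs to a $G_\delta$ set $G$ such that, for all
  $K \subseteq G$ with $(x, K) \in \Omega$,
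  \[
    (x, K) \in E \quad\text{if and only if}\quad x \in B.
  \]
  Countable intersections of $G_\delta$ sets are $G_\delta$, and by
  Definition~\ref{defn:pct} the quantification over $K$ is never
  vacuous.  Hence a set has at most one germ.  For the same reason,
  the sets that have a germ form a $\sigma$-algebra, and taking germs
  commutes with complements and countable unions.  In particular,
  disjoint sets have disjoint germs.  Let $\Sigma$ be the
  $\sigma$-algebra of the sets $E$ that have a Borel germ $B$, and let
  $P (E) \eqdef \mu (B)$.  This is a measure.  We check the three
  items of Definition~\ref{defn:thick}.

  1. The germ of $\{(x, K) \mid x \in B\}$ is $B$.

  2. Let $\varphi$ be susc, and $r$ be a real number.  Let $U$ be the
  union of the open sets $V$ such that $\varphi (K') < r$ for every
  compact $K' \subseteq V$.  We claim that
  $\{(x, K) \mid \varphi (K) < r\}$ has germ $U$.  If $x \in U$, we
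  take for $G$ one of those sets $V$ that contains $x$.  If
  $x \notin U$, we take $G \eqdef X$.  Indeed, let
  $(x, K) \in \Omega$, and let ${(V_n)}_{n \in \nat}$ be a decreasing
  base of open neighborhoods of $K$.  Since $x \in V_n \diff U$, there
  is a compact set $K^n \subseteq V_n$ with $\varphi (K^n) \geq r$.
  The sets $K^n$ converge to $K$, so $\varphi (K) \geq r$.

  3. The germ of $\{(x, K) \mid K \cap C \neq \emptyset\}$ is $C$:
  take $G \eqdef X$ if $x \in C$, and $G \eqdef X \diff C$ otherwise.
\end{proof}

\section{Products of compact Hausdorff spaces, and beyond}
\label{sec:prod}

We need to integrate sets that do not belong to a product
$\sigma$-algebra.  The order of integration then matters, and we fix
it once and for all.

Let $(\Omega_i, \Sigma_i, P_i)$ be probability spaces indexed by a
well-ordered set, and let $\Omega \eqdef \prod_i \Omega_i$.  A bounded
function $f$ on $\Omega$ is \emph{iterable} if it only depends on
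finitely many coordinates $i_1 < \cdots < i_n$, and the expression
\[
  \int \cdots \Bigl(\int f \,dP_{i_n}\Bigr) \cdots \,dP_{i_1}
\]
makes sense.  By that we mean that each integrand is measurable in its
variable of integration, for all values of the other variables.
Adding dummy coordinates affects neither this property nor the value.
Hence the iterable functions form a vector space that contains the
constants, and the iterated integral is a positive linear form on it.
A set is iterable if its characteristic function is.

The next lemma is proved by the argument of Ionescu Tulcea \cite{IT},
which does not need joint measurability.

\begin{lemma}
  \label{lemma:iter}
  Let $\mathcal P$ be a family of iterable subsets of $\Omega$, closed
  under binary intersections.  There is a measure on the
  $\sigma$-algebra generated by $\mathcal P$ that coincides with the
  iterated integral on $\mathcal P$.
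\end{lemma}
\begin{proof}
  The characteristic function of a set in the algebra $\mathcal A$
  generated by $\mathcal P$ is a linear combination of $1$ and of
  characteristic functions of elements of $\mathcal P$.  Therefore the
  iterated integral defines a content $P$ of mass $1$ on $\mathcal A$.
  Let ${(A_k)}_{k \in \nat}$ be a decreasing sequence in $\mathcal A$
  with $P (A_k) \geq \delta > 0$ for every $k$.  We must find a point
  in $\bigcap_k A_k$.

  We identify the index set with an ordinal $\kappa$.  For
  $\alpha \leq \kappa$ and $u \in \prod_{i < \alpha} \Omega_i$, let
  $g_k (u)$ be the iterated integral of the characteristic function of
  $A_k$, with the coordinates below $\alpha$ set to $u$.  This is
  non-increasing in $k$.  We build $\omega \in \Omega$ by transfinite
  recursion, so that $g_k (\omega_{|\alpha}) \geq \delta$ for all $k$
  and all $\alpha \leq \kappa$.  For $\alpha = 0$, this is our
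  assumption.

  Given $u \eqdef \omega_{|\alpha}$ with $\alpha < \kappa$, we have
  $g_k (u) = \int g_k (u, v) \,dP_\alpha (v)$.  By dominated
  convergence, $\int \inf_k g_k (u, v) \,dP_\alpha (v) \geq \delta$.
  Hence $\inf_k g_k (u, v) \geq \delta$ for some $v$, which we take as
  $\omega_\alpha$.  If $\alpha$ is a limit ordinal, then, for each
  $k$, $g_k (\omega_{|\alpha}) = g_k (\omega_{|\beta})$ for some
  $\beta < \alpha$, since $A_k$ depends on finitely many coordinates.

  In the end, $g_k (\omega) \geq \delta$ means that $\omega \in A_k$.
\end{proof}

\begin{theorem}[Borel products]
  \label{thm:prod}
  For each $i$ in a set $I$, let $\mu_i$ be a Borel measure on $X_i$
  that has a thickening.  Let $\nu$ be any Borel measure on any
  topological space $Y$.  Then the measures $\mu_i$ and $\nu$ have a
  Borel product on $Z \eqdef X_I \times Y$.
\end{theorem}
\begin{proof}
  Let $(\Omega_i, \Sigma_i, P_i)$, $K_i$, $s_i$ be a thickening of
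  $\mu_i$.  We well-order $I$, and we put the probability space
  $(Y, \nu)$ last, so that integration over $Y$ is performed first.
  Let $\Omega \eqdef (\prod_{i \in I} \Omega_i) \times Y$.  For
  $\omega = ({(\omega_i)}_{i \in I}, y)$, let
  \[
    K (\omega) \eqdef \Bigl(\prod_{i \in I} K_i (\omega_i)\Bigr) \times \{y\},
    \qquad
    s (\omega) \eqdef ({(s_i (\omega_i))}_{i \in I}, y).
  \]
  The set $K (\omega)$ is compact and contains $s (\omega)$.  Let
  $\mathcal F$ be the lattice of the inverse images in $Z$ of closed
  subsets of $X_J \times Y$, $J \in \Pfin (I)$.  We use the notation
  $\Diamond F$ of Theorem~\ref{thm:selection}, and we proceed in three
  steps.

  Step 1.  We claim that $s^{-1} (R) \cap \Diamond F$ is iterable, for
  every rectangle $R$ of $Z$ and every $F \in \mathcal F$.  Only
  finitely many indices of $I$ are involved.  We rename them
  $1, \ldots, n$ in increasing order, we see $F$ as a closed subset of
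  $X_1 \times \cdots \times X_n \times Y$, and we write $R$ as
  $B_1 \times \cdots \times B_n \times B$.  For compact sets
  $Q_j \subseteq X_j$, let
  \[
    F (Q_1, \ldots, Q_n) \eqdef \{y \in Y \mid Q_1 \times \cdots
    \times Q_n \times \{y\} \text{ meets } F\}.
  \]
  If $y$ is outside that set, Wallace's lemma gives open sets
  $V_j \supseteq Q_j$ and $V \ni y$ such that
  $V_1 \times \cdots \times V_n \times V$ misses $F$.  This has two
  consequences.  First, $F (Q_1, \ldots, Q_n)$ is closed in $Y$.
  Second, if $Q_j^k$ converges to $Q_j$ for each $j$, then every $y$
  outside $F (Q_1, \ldots, Q_n)$ is outside $F (Q_1^k, \ldots, Q_n^k)$
  for all large enough $k$.  By the $\limsup$ form of Fatou's lemma,
  the function
  \[
    \varphi_n (Q_1, \ldots, Q_n) \eqdef \nu (B \cap F (Q_1, \ldots, Q_n))
  \]
  is susc.

  Assume that we have defined a susc function $\varphi_j$ of $j$
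  arguments, $j \geq 1$.  Items~1 and~2 of Definition~\ref{defn:thick}
  allow us to let
  \[
    \varphi_{j-1} (Q_1, \ldots, Q_{j-1}) \eqdef
    \int_{s_j^{-1} (B_j)} \varphi_j (Q_1, \ldots, Q_{j-1}, K_j (\omega_j))
    \,dP_j (\omega_j).
  \]
  By Fatou's lemma again, $\varphi_{j-1}$ is susc.  Now integrating
  the characteristic function of $s^{-1} (R) \cap \Diamond F$ with
  respect to $y, \omega_n, \ldots, \omega_{j+1}$ yields
  $\varphi_j (K_1 (\omega_1), \ldots, K_j (\omega_j))$ if
  $s_l (\omega_l) \in B_l$ for all $l \leq j$, and $0$ otherwise.
  That is measurable in $\omega_j$, and the claim is proved.

  Step 2.  Taking $F \eqdef Z$ shows that $s^{-1} (R)$ is iterable.
  Hence so are the sets $s^{-1} (R) \diff \Diamond F$.  They are
  closed under binary intersections, because
  $\Diamond F \cup \Diamond F' = \Diamond (F \cup F')$.  By
  Lemma~\ref{lemma:iter}, there is a measure $P$ on a $\sigma$-algebra
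  that contains all the sets $s^{-1} (R)$ and $\Diamond F$, and $P$ is
  given by the iterated integral on those sets.  Let $m$ be the
  measure on the $\sigma$-algebra generated by $\mathcal F$ that
  Theorem~\ref{thm:selection} provides.

  Let $R \eqdef (\prod_i C_i) \times C$ be a closed rectangle.  It is
  in $\mathcal F$.  The set $s^{-1} (R)$ is defined by the conditions
  $s_i (\omega_i) \in C_i$ and $y \in C$.  The set $\Diamond R$ is
  defined by the conditions $K_i (\omega_i) \cap C_i \neq \emptyset$
  and $y \in C$.  By items~1 and~3 of Definition~\ref{defn:thick},
  both have $P$-measure $\nu (C) \prod_i \mu_i (C_i)$.  The two bounds
  of Theorem~\ref{thm:selection} coincide, so
  $m (R) = \nu (C) \prod_i \mu_i (C_i)$.

  Step 3.  We see $Y$ as one more factor.  By Fact~\ref{fact:cyl}, the
  projection of $Z$ onto any countable subproduct is measurable from
  the $\sigma$-algebra generated by $\mathcal F$ to the Borel
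  $\sigma$-algebra.  The images of $m$ on the finite subproducts
  therefore form a compatible family of Borel measures, with a Borel
  limit on each countable subproduct.  By Theorem~\ref{thm:DK}, they
  have a Borel limit on $Z$.  That limit agrees with $m$ on closed
  rectangles, so it is a Borel product by step~2.
\end{proof}

Using Lemma~\ref{lemma:seq}, Lemma~\ref{lemma:pct} and
Proposition~\ref{prop:thick}, we obtain the positive half of our
answer to Problem~\ref{pb:prod}.

\begin{corollary}[Borel products, compact Hausdorff and LCS-complete
  cases]
  \label{corl:prod}
  Let $\mu_i$ be a Borel measure on $X_i$, for each $i$ in an
  arbitrary set $I$.  Assume that every $X_i$, with at most one
  exception, is sequential or of pointwise countable type (e.g.,
  compact Hausdorff, locally compact Hausdorff, or LCS-complete).
  Then $\bigotimes_{i \in I} \mu_i$ extends to a Borel measure on
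  $\prod_{i \in I} X_i$.  \qed
\end{corollary}

\begin{remark}
  \label{rem:tight}
  If $f$ is continuous, then replacing $s (\omega)$ by
  $f (s (\omega))$ and $K (\omega)$ by $f [K (\omega)]$ turns a
  thickening of $\mu$ into a thickening of $f [\mu]$.  A Borel measure
  on a Hausdorff space that is carried by countably many compact sets
  is the image of a Borel measure on their topological sum, which is
  locally compact Hausdorff.  Hence Theorem~\ref{thm:prod} also
  applies to all tight Borel measures on Hausdorff spaces, whether
  they are regular or not.
\end{remark}

\section{Two measures without a Borel product}
\label{sec:counter}

We now show that one cannot allow two exceptions in
Corollary~\ref{corl:prod}.

A \emph{club} is a closed unbounded subset of $\omega_1$, and a set is
\emph{stationary} if it meets every club.  We use the following
standard facts \cite{Jech}.  Countable intersections of clubs are
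clubs, and the limit points of a club form a club.  For every
$h \colon \omega_1 \to \omega_1$, the ordinals $\delta$ such that
$h (\gamma) < \delta$ for all $\gamma < \delta$ form a club.  There
are two disjoint stationary sets.  Finally, Ulam's theorem \cite{Ulam}
states that no measure defined on all subsets of $\omega_1$ vanishes
on all singletons.

Our points will be increasing sequences of ordinals whose supremum
lies in a given stationary set.  The use of two such spaces, built on
disjoint stationary sets, is borrowed from Fleissner and Kunen's
example of two Baire spaces whose product is not Baire \cite{FK}.  Our
topology is different.  It is designed so that the supremum of a
sequence cannot be read off in a Borel way, except with the help of a
second sequence that reaches further.

Fix infinite sets $a_\alpha \subseteq \nat$, $\alpha < \omega_1$, with
pairwise finite intersections.  The Mr\'owka space \cite{Mrowka} is
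$\Psi \eqdef \nat \cup \{\infty_\alpha \mid \alpha < \omega_1\}$,
where the natural numbers are isolated, and where the basic
neighborhoods of $\infty_\alpha$ consist of $\infty_\alpha$ and of all
but finitely many elements of $a_\alpha$.  It is Hausdorff and
zero-dimensional.  For every $A \subseteq \omega_1$, the set
$\infty_A \eqdef \{\infty_\alpha \mid \alpha \in A\}$ is closed.

For a stationary set $S$, let $X_S$ be the set of strictly increasing
sequences $s = {(s_n)}_{n \in \nat}$ of countable ordinals whose
supremum $|s|$ is in $S$.  We agree that $s_{-1} \eqdef 0$, and we
define $\hat s \colon \omega_1 \to \Psi$ by:
\[
  \hat s (\xi) \eqdef
  \begin{cases}
    j & \text{if } s_{j-1} \leq \xi < s_j, \\
    \infty_{|s|} & \text{if } \xi \geq |s|.
  \end{cases}
\]
We have $s_n \leq \xi$ if and only if
$\hat s (\xi) \notin \{0, \ldots, n\}$.  Hence $s \mapsto \hat s$ is
injective, and we give $X_S$ the topology that it induces from
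$\Psi^{\omega_1}$.  Then $X_S$ is Hausdorff and zero-dimensional, and
the sets $\{s \mid s_n \leq \xi\}$ are clopen.  In particular,
$s \mapsto s_n$ is continuous for the order topology of $\omega_1$.

For a club $E$, let
$X_S (E) \eqdef \{s \in X_S \mid s_n \in E \text{ for every } n \in
\nat\}$.  This is a closed set.  It is non-empty, because $S$ contains
a limit point of $E$.

\begin{lemma}
  \label{lemma:decide}
  For every open subset $U$ of $X_S$, there is a club $E$ such that
  $X_S (E)$ is included in $U$ or disjoint from $U$.
\end{lemma}
\begin{proof}
  A \emph{pattern} is a tuple $(F_0, \ldots, F_j)$, $j \geq 0$, of
  finite subsets of $\omega_1$.  It is \emph{below} $\delta$ if every
  $F_i$ is included in $[0, \delta)$.  For $j \leq k$, we define when
  $(F_0, \ldots, F_j)$ is \emph{$k$-good}, by downward induction on
  $j$:
  \begin{itemize}
  \item if $j = k$, this means that $U$ contains every $t \in X_S$
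    such that $\hat t (\xi) = i$ for all $i \leq k$ and $\xi \in F_i$;
  \item if $j < k$, this means that for every $\alpha < \omega_1$,
    there is a finite $F_{j+1} \subseteq [\alpha, \omega_1)$ such that
    $(F_0, \ldots, F_{j+1})$ is $k$-good.
  \end{itemize}
  There are only countably many patterns below a countable ordinal.
  By bounding witnesses, we obtain a club $E$ such that, for every
  $\delta \in E$, all $j < k$, and every pattern $(F_0, \ldots, F_j)$
  below $\delta$:
  \begin{itemize}
  \item[(a)] if the pattern is $k$-good, then for every
    $\alpha < \delta$, some finite
    $F_{j+1} \subseteq [\alpha, \delta)$ extends it to a $k$-good
    pattern;
  \item[(b)] if it is not $k$-good, then for some $\alpha < \delta$,
    no finite $F_{j+1} \subseteq [\alpha, \omega_1)$ extends it to a
    $k$-good pattern.
  \end{itemize}

  Assume first that some pattern $(F_0)$ is $k$-good, for some $k$.
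  Removing an initial segment of $E$, we may assume that $(F_0)$ is
  below $\min E$.  Let $s \in X_S (E)$.  For $j = 0, \ldots, k-1$ in
  turn, we apply (a) with $\alpha \eqdef s_j$ and
  $\delta \eqdef s_{j+1}$.  This yields a $k$-good pattern
  $(F_0, \ldots, F_k)$ with $F_i \subseteq [s_{i-1}, s_i)$ for every
  $i$.  Then $\hat s$ takes the value $i$ on $F_i$, so $s \in U$.
  Hence $X_S (E) \subseteq U$.

  Assume now that no pattern $(F_0)$ is $k$-good, for any $k$.
  Suppose that there is a point $s$ in $X_S (E) \cap U$.  There are a
  finite set $D \subseteq \omega_1$ and a neighborhood $O$ of
  $\infty_{|s|}$ such that $U$ contains every $t \in X_S$ for which
  $\hat t$ agrees with $\hat s$ on $D \cap [0, |s|)$ and maps the rest
  of $D$ into $O$.  Since $O$ contains infinitely many natural
  numbers, we can pick $k \in O$, $k \geq 1$, so large that
  $D \cap [0, |s|) \subseteq [0, s_{k-1})$.  Let
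  $F_i \eqdef D \cap [s_{i-1}, s_i)$ for $i < k$, and
  $F_k \eqdef D \diff [0, |s|)$.  The pattern $(F_0, \ldots, F_k)$ is
  $k$-good, and $(F_0)$ is not.  Hence there is a $j < k$ such that
  $(F_0, \ldots, F_{j+1})$ is $k$-good and $(F_0, \ldots, F_j)$ is
  not.  The latter is below $s_j \in E$, and
  $F_{j+1} \subseteq [s_j, \omega_1)$.  This contradicts (b).
\end{proof}

Since $\bigcap_n X_S (E_n) = X_S (\bigcap_n E_n)$, the subsets of
$X_S$ that contain or miss some $X_S (E)$ form a $\sigma$-algebra.  No
set does both, and we obtain a measure by giving mass $1$ to the sets
of the first kind and mass $0$ to the others.  By
Lemma~\ref{lemma:decide}, it restricts to a Borel measure $\mu_S$.
That measure is inner regular with respect to closed sets, because the
sets $X_S (E)$ are closed.

\begin{lemma}
  \label{lemma:observe}
  Let $S$ and $T$ be stationary.  For every subset $A$ of $\omega_1$,
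  the set
  $\{(s, t) \in X_S \times X_T \mid |s| < |t| \text{ and } |s| \in
  A\}$ is Borel.
\end{lemma}
\begin{proof}
  For each $n \in \nat$, the set
  \[
    C_n \eqdef \bigcap_{\xi < \omega_1}
    \{(s, t) \mid t_n > \xi \text{ or } \hat s (\xi) \in \infty_A\}
  \]
  is closed.  It consists of the pairs such that $\hat s$ maps
  $[t_n, \omega_1)$ into $\infty_A$, namely such that $|s| \leq t_n$
  and $|s| \in A$.  The set under study is $\bigcup_n C_n$.
\end{proof}

\begin{theorem}
  \label{thm:counter}
  Let $S$ and $T$ be stationary subsets of $\omega_1$.  The following
  are equivalent:
  \begin{enumerate}
  \item $\mu_S$ and $\mu_T$ have a Borel product;
  \item some Borel measure on $X_S \times X_T$ has marginals $\mu_S$
    and $\mu_T$;
  \item $S \cap T$ is stationary.
  \end{enumerate}
\end{theorem}
\begin{proof}
  $1 \Rightarrow 2$ is clear.

  $2 \Rightarrow 3$.  Let $m$ be such a measure, and assume that
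  $S \cap T$ misses some club $E$.  If
  $(s, t) \in X_S (E) \times X_T (E)$, then $|s| \in S \cap E$ and
  $|t| \in T \cap E$, so $|s| \neq |t|$.  That rectangle has
  $m$-measure $1$.  By Lemma~\ref{lemma:observe} and its symmetric
  version, the formula
  \[
    \lambda (A) \eqdef m (\{(s, t) \mid |s| \neq |t| \text{ and }
    \min (|s|, |t|) \in A\})
  \]
  therefore defines a measure on all subsets $A$ of $\omega_1$.  Let
  $\alpha < \omega_1$, and let $E'$ be the club $(\alpha, \omega_1)$.
  On $X_S (E') \times X_T (E')$, which has $m$-measure $1$, we have
  $\min (|s|, |t|) > \alpha$.  Hence $\lambda (\{\alpha\}) = 0$ for
  every $\alpha$, contradicting Ulam's theorem.

  $3 \Rightarrow 1$.  The space $X_{S \cap T}$ is a subspace of both
  $X_S$ and $X_T$.  The traces of $X_S (E)$ and of $X_T (E)$ on it are
  equal to $X_{S \cap T} (E)$.  Hence the image of $\mu_{S \cap T}$ by
  $s \mapsto (s, s)$ has marginals $\mu_S$ and $\mu_T$.  Since those
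  are $\{0,1\}$-valued, it is a Borel product.
\end{proof}

Taking $S$ and $T$ disjoint, we obtain the negative half of our answer
to Problem~\ref{pb:prod}.

\begin{corollary}[Borel products need not exist]
  \label{corl:counter}
  There are zero-dimensional Hausdorff spaces $X$ and $Y$, and
  $\{0,1\}$-valued Borel measures $\mu$ on $X$ and $\nu$ on $Y$, both
  inner regular with respect to closed sets, such that
  $\mu \otimes \nu$ does not extend to a Borel measure on
  $X \times Y$.  \qed
\end{corollary}

\end{document}
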